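\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmtool}[lemma]{Theorem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}

\title{Large deviations of the completion number of Hamiltonicity\\ in random graphs}
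\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the least number of edges that must be added to a graph $G$ to make it Hamiltonian. Alon and Anastos proved a law of large numbers for $\mu(G(n,p))$ when $20\le np\le 0.4\log n$. We determine the exponential rate of both tails of $\mu(G(n,p))$, from the appearance of the first edges up to the Hamiltonicity threshold.

If $np\to d\in(0,\infty)$, we prove that $\pr(\mu=k)=\exp(-nI_d(k/n)+o(n))$ uniformly in $0\le k\le n$. The function $I_d$ is explicit: it is obtained from three equations in three unknowns and one inequality. It is not convex when $d$ is large. If $np\to\infty$ or $np\to0$, we show that the rate function on the natural scale is that of a Poisson variable.
\end{abstract}

\section{Introduction}

Hamiltonicity is among the best understood properties of the binomial random graph $G(n,p)$. By the theorem of Koml\'os and Szemer\'edi \cite{KS83} and Bollob\'as \cite{B84}, $G(n,p)$ is Hamiltonian with high probability if and only if $np-\log n-\log\log n\to\infty$. Below this threshold, the distance from Hamiltonicity is measured as follows.

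\begin{defin}
For a graph $G$ on at least three vertices, the \emph{completion number} $\mu(G)$ is the least size of a set $F$ of pairs such that $G\cup F$ is Hamiltonian.
\end{defin}

If $G$ is not Hamiltonian, then $\mu(G)$ is the least number of vertex disjoint paths that cover $V(G)$.

Write $d=np$. Alon and Krivelevich \cite{AK} showed that $\mu(G(n,p))$ is typically close to $\frac12de^{-d}n$ when $d$ is a large constant. Alon and Anastos \cite{AA} sharpened this to $\mu=(1+o(1))f(d)n$ with high probability for $20\le d\le0.4\log n$, where $f$ is given by a convergent series. They also identified $\mu$ exactly at higher densities. Their proof uses the strong $4$-core, which has also led to a central limit theorem for the circumference \cite{AEKP}.

For constant $d$, the typical value of $\mu/n$ can also be read off from the formula of Salez \cite{Salez} for the largest subgraph of maximum degree two. Bordenave and Caputo \cite{BC} proved a large deviation principle for the local structure of $G(n,p)$. Combining it with \cite{Salez} leads to a rate function for $\mu$ that is an infimum over laws of infinite random trees, but does not evaluate this infimum.

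Our first main result determines the probability of every value of $\mu$ on the exponential scale, at every constant average degree. Put
\[
e_k(t)=\sum_{j\ge k}\frac{t^j}{j!},\qquad P_k(t)=e^{-t}e_k(t).
\]

\begin{defin}\label{def:adm}
For $\alpha,z>0$ and $\gamma\ge0$ let
\[
K_1=1+z^2\alpha+z\gamma,\qquad K_*=z^3\alpha e_1(\gamma)+z^2e_2(\gamma),\qquad K_0=z^4e^\gamma e_2(\alpha),
\]
and $K=K_1+K_*+K_0$. The triple $(\alpha,\gamma,z)$ is \emph{admissible} for $(d,x)$ if
\begin{equation}\label{eq:system}
\alpha=\frac{dK_1}{K},\qquad \gamma=\frac{dK_*}{K},\qquad x=\frac{1+K_1-2z^4e^\gamma e_3(\alpha)}{2K},
\end{equation}
and if for every $r\ge0$, with $u=\alpha e^{-r}(1+r/K_1)$,
\begin{equation}\label{eq:adm}
(K_1-1)P_2(r)+2P_3(r)\ \ge\ z^4e^\gamma\left[(2+u)e^{\alpha-u}+(1+\alpha)u-2-2\alpha-\alpha^2\right].
\end{equation}
Its \emph{cost} is
\[
J(\alpha,\gamma,z)=2(1-x)\log z+\alpha+\gamma-\log K+\frac{(z^2-1)\alpha^2+2(z-1)\alpha\gamma}{2d}.
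\]
\end{defin}

\begin{thm}\label{thm:main1}
Let $np\to d\in(0,\infty)$ and $G\sim G(n,p)$. Then
\[
\max_{0\le k\le n}\left|\frac1n\log\pr(\mu(G)=k)+I_d(k/n)\right|\to0,
\]
where $I_d$ is continuous on $[0,1]$ and
\[
I_d(x)=\min\{J(\alpha,\gamma,z):(\alpha,\gamma,z)\text{ is admissible for }(d,x)\}\qquad\text{for }0<x<1.
\]
At the endpoints, $I_d(1)=d/2$ and
\[
-I_d(0)=\min_{\gamma\ge0}\max_{a\ge0}\left[\log\left(\frac{a^2}2+aP_1(\gamma)+P_2(\gamma)\right)-\frac{a^2+2a\gamma}{2d}\right].
\]
\end{thm}

The equations \eqref{eq:system} have the form that the non-rigorous cavity method for large deviations suggests (see Rivoire \cite{Riv}). Inequality \eqref{eq:adm} is a Hall condition for a random bipartite graph that appears in the proof.

\begin{corol}\label{cor}
\begin{enumerate}
\item For every $d>0$, the only zero of $I_d$ is
\[
f(d)=\max_{0\le\alpha\le d}\left[(1+\beta/2)e^{-\beta}-P_3(\alpha)\right],\qquad\text{where }\beta=d(1+\alpha)e^{-\alpha}.
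\]
\item For fixed $x\in(0,1)$ and $d\to\infty$, we have $I_d(x)=d\min\{x-x^2/2,\ (1+x)^2/8\}+O(\log d)$. In particular $I_d$ is not convex when $d$ is large.
\end{enumerate}
\end{corol}

The value in (i) is the one that follows from \cite{Salez}. The two expressions in (ii) are the costs of isolating $xn$ vertices and of making $(1+x)n/2$ vertices independent. They cross at $x=1/5$. Since $I_d$ need not be convex, Theorem \ref{thm:main1} cannot be recovered from the exponential moments of $\mu$.

Our second main result covers the remaining densities below the Hamiltonicity threshold.

\begin{thm}\label{thm:main2}
Let $G\sim G(n,p)$ and $d=np$. Suppose that either
\begin{enumerate}
\item $d\to\infty$, $m=nde^{-d}\to\infty$ and $W=2\mu(G)$; or
\item $d\to0$, $m=nd/2\to\infty$ and $W=n-\mu(G)$.
\end{enumerate}
Then $\frac1m\log\pr(W\ge\kappa m)$ for fixed $\kappa>1$, and $\frac1m\log\pr(W\le\kappa m)$ for fixed $0<\kappa<1$, converge to $-(\kappa\log\kappa-\kappa+1)$.
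\end{thm}

By passing to subsequences, the two theorems give the law of large numbers of \cite{AA} in its whole range. The completion number $\hat\mu$ with respect to pancyclicity satisfies $\mu\le\hat\mu\le\mu+O(\log n)$ for every graph (see \cite{AA}). So the same tail rates hold for $\hat\mu$, provided $m\gg\log n$ in Theorem \ref{thm:main2}.

The proof of Theorem \ref{thm:main1} replaces $\mu$ by a fractional relaxation and splits the graph into three parts, in the manner of Gallai and Edmonds. The probability of a given splitting is a product of three factors, one of which is elementary. The second is the probability of a perfect fractional matching, which we compute. The third is the probability of a strict Hall condition. We do not compute it in general. Instead we show that there is always a dominant splitting for which it is $e^{-o(n)}$.

\paragraph{Paper structure} Section \ref{sec:pre} contains notation and auxiliary results. The splitting is introduced in Section \ref{sec:part}, and its two non-elementary factors are studied in Sections \ref{sec:perfect} and \ref{sec:strict}. Theorem \ref{thm:main1} and Corollary \ref{cor} are proved in Section \ref{sec:proof1}, and Theorem \ref{thm:main2} in Section \ref{sec:proof2}. Three calculations are left to the appendices.

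\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}

We write $\deg(v,S)$ for the number of neighbours of $v$ in $S$, and $\Gamma(S)$ for the set of vertices outside $S$ with a neighbour in $S$. The numbers of edges inside $S$ and between $S$ and $T$ are $e(S)$ and $e(S,T)$. The largest number of vertex disjoint cycles in $G$ is $\cyc(G)$. We put $t^+=\max\{t,0\}$, $\R_+=[0,\infty)$ and $0\log0=0$.

A \emph{capacitated graph} has an integer capacity $b_v\ge0$ at each vertex, and $b(S)=\sum_{v\in S}b_v$. Capacities equal $2$ unless stated otherwise. We let $\nu(G)$ be the largest number of edges in a subgraph whose degrees do not exceed the capacities.

Except in Section \ref{sec:proof2} and Appendix \ref{app:laplace}, we assume that $np\to d\in(0,\infty)$, and we measure sizes in units of $N=1/p$.

\subsection*{Auxiliary results}

We use the inequalities of Chernoff, Harris and McDiarmid, the max-flow min-cut theorem, and the G\"artner--Ellis theorem \cite{DZ} in their standard forms. We also use the standard fact that configuration models with finitely many kinds of half-edges converge locally, in probability, to the corresponding Galton--Watson trees (see e.g. \cite{BC}).

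\begin{thmtool}[Lelarge \cite{Lel}; see also \cite{LLM}]\label{thm:lel}
Let $H_N$ be bipartite capacitated graphs with $O(N)$ edges, bounded capacities, and sides of sizes $(\theta+o(1))N$ and $(\theta'+o(1))N$. Suppose that they converge locally to the bipartite unimodular Galton--Watson tree in which the pair (degree, capacity) has the law of $(\xi,b)$ on the first side and of $(\xi',b')$ on the second. Let $g(u)=\E[\xi\mathbf 1\{\Bin(\xi-1,u)<b\}]/\E\xi$. Then $\nu(H_N)/N\to\min_{0\le u\le1}F(u)$, where
\[
F(u)=\theta\,\E\big[b\mathbf 1\{\Bin(\xi,u)>b\}\big]+\theta'\,\E\min\{b',\Bin(\xi',g(u))\}.
\]
\end{thmtool}

If $\bar g$ is defined from $(\xi',b')$ as $g$ is from $(\xi,b)$, then differentiation gives
\begin{equation}\label{eq:Fprime}
F'(u)=\theta\,\E\xi\cdot g'(u)\big(\bar g(g(u))-u\big).
\end{equation}

\begin{lemma}[Subadditivity of entropy, see \cite{BLM}]\label{lem:han}
Let $\mathcal A$ be an event of probability $\tau$ that is determined by independent random variables. Let $\zeta_i$ be its conditional probability given all variables but the $i$th. Then $\tau\log(1/\tau)\le\sum_i\E[\zeta_i\log(1/\zeta_i)]$.
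\end{lemma}

\begin{lemma}\label{lem:lc}
Let $\phi(t)=(r+r't)e^{-\kappa t}$ with $r,r'\ge0$ and $\kappa>0$. If $0\le t_1<t_2$ and the mean of $\phi$ on $[t_1,t_2]$ is $1$, then $\phi(t_1)\phi(t_2)<1$.
\end{lemma}

\begin{proof}
We may assume $\phi(t_1)>0$. As $\log\phi$ is concave, its mean is at least $\frac12\log(\phi(t_1)\phi(t_2))$. As $\phi$ is not constant, this mean is negative by Jensen's inequality.
\end{proof}

\section{The canonical partition and its structure}\label{sec:part}

A \emph{fractional matching} of a capacitated graph $G$ gives each edge a weight in $[0,1]$ so that the total weight at each vertex is at most its capacity. The \emph{deficiency} $\df(G)$ is the least possible total unused capacity. We call $G$ \emph{perfect} if $\df(G)=0$. For $\sigma\in\{-1,0,1\}^V$ put
\[
\val(\sigma)=\sum_vb_v\sigma_v-\sum_{uv\in E}(\sigma_u+\sigma_v)^+ .
\]
If a fractional matching leaves capacity $r_v$ unused at $v$, then
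\begin{equation}\label{eq:weak}
\sum_vr_v\ge\sum_v\sigma_vr_v\ge\val(\sigma).
\end{equation}
Conversely, let $G^{(2)}$ be the bipartite double cover of $G$. Averaging an optimal subgraph of $G^{(2)}$ over the two copies of each edge gives a half-integral fractional matching with unused capacity $b(V)-\nu(G^{(2)})$. By max-flow min-cut there are $y,y'\in\{0,1\}^V$ with
\[
\nu(G^{(2)})=\sum_vb_v(y_v+y_v')+\sum_{uv\in E}\big[(1-y_u-y_v')^++(1-y'_u-y_v)^+\big]\ge b(V)-\val(1-y-y').
\]
Hence $\df(G)=b(V)-\nu(G^{(2)})=\max_\sigma\val(\sigma)$. Call $\sigma$ \emph{optimal} if it attains this maximum.

Given a partition $V=D\cup A\cup C$, define the \emph{residual capacities} $b'_v=b_v-\deg(v,D\cup C)$ for $v\in D$ and $b'_v=b_v-\deg(v,D)$ for $v\in C$. Let $H$ be the bipartite graph between $D$ and $A$, with capacities $b'$ on $D$ and $b$ on $A$. For $X\subseteq A$ put
\[
\sur(X)=\sum_{u\in D}\min\{b'_u,\deg(u,X)\}-b(X),\qquad T(X)=\{u\in D:\deg(u,X)\ge b'_u\}.
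\]
By max-flow min-cut, $\nu(H)=b(A)$ if and only if $\sur(X)\ge0$ for all $X$. We call $H$ \emph{strict} if $\sur(X)\ge1$ for all non-empty $X$.

\begin{defin}
The partition is \emph{canonical} if $b'\ge1$ on $D$, $b'\ge0$ on $C$, the graph $G[C]$ with capacities $b'$ is perfect, and $H$ is strict.
\end{defin}

Let $\sigma^\emptyset=\mathbf 1_D-\mathbf 1_A$, and obtain $\sigma^X$ from $\sigma^\emptyset$ by setting it to zero on $X\cup T(X)$. When $b'\ge1$ on $D$, counting edges gives
\begin{equation}\label{eq:sigmaX}
\val(\sigma^X)=b'(D)-b(A)-\sur(X).
\end{equation}
The next lemma is a fractional form of the Gallai--Edmonds theorem \cite{LP}.

\begin{lemma}\label{lem:GE}
Every capacitated graph has exactly one canonical partition. It satisfies $\df(G)=b'(D)-b(A)$, and every optimal $\sigma$ equals $1$ on $D$. Moreover, the deficiency is attained by a half-integral fractional matching whose total weight at each vertex is an integer.
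\end{lemma}

\begin{proof}
Take an optimal $\sigma$ of minimal support, and let $D,A,C$ be the sets where it equals $1,-1,0$. Setting $\sigma_u=0$ for one $u\in D$ lowers the value by $b'_u$, so $b'_u\ge1$. By \eqref{eq:sigmaX}, $H$ is strict. If $\sigma'$ is supported on $C$, then $\val(\sigma+\sigma')-\val(\sigma)$ is the value of $\sigma'$ in $G[C]$ with capacities $b'$. This is never positive, so $b'\ge0$ on $C$ and $G[C]$ is perfect. Thus the partition is canonical.

Now take any canonical partition. Give weight $1$ to the edges inside $D$, to the edges between $D$ and $C$, and to a subgraph of $H$ that saturates $A$. Add a half-integral perfect fractional matching of $G[C]$. The unused capacity is $b'(D)-b(A)=\val(\sigma^\emptyset)$, so it is minimal, and the totals at vertices are integers.

By strictness, $A$ can still be saturated after lowering $b'_u$ by one for any given $u\in D$. So we can arrange that $r_u>0$, and equality in \eqref{eq:weak} shows that $\sigma_u=1$ for every optimal $\sigma$. It follows that any two canonical partitions have the same $D$. Finally, $D$ determines $A=\{v\notin D:\deg(v,D)>b_v\}$.
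\end{proof}

\begin{lemma}\label{lem:mudef}
With all capacities equal to $2$, we have $\df(G)\le2\mu(G)\le\df(G)+3\cyc(G)$. If $G\sim G(n,p)$ and $\eps>0$ is fixed, then $\pr(\cyc(G)\ge\eps n)=e^{-\omega(n)}$.
\end{lemma}

\begin{proof}
A Hamilton cycle in a smallest completion of $G$ uses at least $n-\mu(G)$ edges of $G$, which gives the first inequality. For the second, take the fractional matching of Lemma \ref{lem:GE}. Its edges of weight $1/2$ form a graph with even degrees. In each component, round these weights down and up alternately along an Euler tour. This respects the capacities and loses total weight at most $\cyc(G)/2$. Deleting one edge from each cycle of the result leaves a path cover with at least $n-\df(G)/2-3\cyc(G)/2$ edges.

If $\cyc(G)\ge\eps n$, then $G$ has $j=\lceil\eps n/2\rceil$ disjoint cycles of length at most $2/\eps$. This has probability at most $O(1)^j/j!$.
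\end{proof}

\begin{lemma}\label{lem:step}
For $G\sim G(n,p)$ and $1\le k\le n$, we have $\pr(\mu=k-1)\ge\frac{pk^2}{4n}\,\pr(\mu=k)$. Consequently, if $0\le k-k'\le\eps n$ with $\eps\le1$, then
\[
\pr(\mu=k')\ge e^{-O(\eps\log(2/\eps))n}\,\pr(\mu=k).
\]
\end{lemma}

\begin{proof}
A graph with $\mu=k$ has at least $\max\{1,\binom k2\}\ge k^2/4$ non-edges whose addition gives $\mu=k-1$, namely suitable pairs of endpoints in a smallest path cover. A graph with $\mu=k-1$ arises in at most $n$ such ways, since the added edge must lie on a fixed Hamilton cycle of a fixed smallest completion. Adding an edge multiplies the probability of a graph by at least $p$. For the last claim, multiply these bounds and use $j!\ge(j/e)^j$.
\end{proof}

\section{The probability of being perfect}\label{sec:perfect}

Consider the binomial random graph with edge probability $p$ on $n_1$ vertices of capacity $1$ and $n_2$ vertices of capacity $2$. Let $\pi(n_1,n_2)$ be the probability that it is perfect. For $a,\gamma\ge0$ and $c=(c_1,c_2)\in\R_+^2$ define
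\begin{gather*}
Y_1=a+P_1(\gamma),\qquad Y_2=a^2/2+aP_1(\gamma)+P_2(\gamma),\\
\Psi_c(a,\gamma)=c_1\log Y_1+c_2\log Y_2-a^2/2-a\gamma,\\
V_c(\gamma)=\max_{a\ge0}\Psi_c(a,\gamma),\qquad s(c)=\inf_{\gamma\ge0}V_c(\gamma).
\end{gather*}
We have $\partial_aY_2=Y_1$, and $Y_1^2\ge Y_2$ because $P_1^2\ge P_2$. Hence $\Psi_c$ is strictly concave in $a$.

For $c\ne0$, call a pair $(a,\gamma)$ with $a>0$ \emph{stable} if, with $\rho_b=c_b/Y_b$,
\begin{equation}\label{eq:stable}
a=e^{-\gamma}\big(\rho_1+\rho_2(a+\gamma)\big),\qquad
\gamma=\rho_1P_1(\gamma)+\rho_2\big(aP_1(\gamma)+P_2(\gamma)\big),\qquad a(\rho_1+\rho_2a)\le1.
\end{equation}
The first equation is $\partial_\gamma\Psi_c=0$. The sum of the two equations is $a+\gamma=\rho_1+\rho_2Y_1$, which is $\partial_a\Psi_c=0$.

\begin{prop}\label{prop:perfect}
Let $(n_1,n_2)/N\to c$.
\begin{enumerate}
\item $\pi(n_1,n_2)\le e^{Ns(c)+o(N)}$.
\item The deficiency is $o(N)$ with probability at least $e^{Ns(c)-o(N)}$. Moreover, there is a sequence $(n_1',n_2')/N\to c$ with $\pi(n_1',n_2')\ge e^{Ns(c)-o(N)}$.
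\item For $c\ne0$ there is exactly one stable pair $(a,\gamma)$, and $s(c)=\Psi_c(a,\gamma)$. On $\R_+^2\setminus\{0\}$ the function $s$ is continuously differentiable, with $\partial s/\partial c_b=\log Y_b$. If $0<c_1+2c_2\le1$, the stable pair is $(\sqrt{c_1+2c_2},0)$. In particular $s$ is continuous on $\R_+^2$.
\end{enumerate}
\end{prop}

Since $s(0)=0$, we may assume $c\ne0$. With a third variable $\lambda\ge0$, put
\[
L=a+\gamma,\qquad S=\lambda+\gamma,\qquad B=L^2+S^2-\gamma^2,\qquad Z_b=e^SY_b,\qquad \tilde Z_b=Z_b-L^b/b!.
\]
Then $Z_b$ is the sum of $\lambda^{k_0}\gamma^{k_*}a^{k_1}/(k_0!\,k_*!\,k_1!)$ over all triples with $k_1\le b\le k_1+k_*$. The series $\tilde Z_b$ consists of its terms of degree larger than $b$. In particular $\tilde Z_b(0,t,0)=e_{b+1}(t)$, where the variables are ordered $(a,\gamma,\lambda)$.

\subsection{The upper bound}

We follow the leaf removal procedure of Karp and Sipser \cite{KaS}, and compare each step with an integration by parts. The final stage needs the following inequality, which is proved in Appendix \ref{app:terminal}.

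\begin{lemma}\label{lem:terminal}
Let $c\ne0$ and $\Xi(a,\gamma,\lambda)=c_1\log\tilde Z_1+c_2\log\tilde Z_2-B/2$. Let $g>0$ maximize $\Xi(0,\cdot,0)$. For every $\gamma\in[0,g]$ there are $a,\lambda\ge0$ with $\Xi(a,\gamma,\lambda)\ge\Xi(0,g,0)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
If $(n_1,n_2)/N\to c$ and $\gamma>0$ is fixed, then $\pi(n_1,n_2)\le e^{NV_c(\gamma)+o(N)}$.
\end{lemma}

\begin{proof}
Let $w=p/(1-p)$. A \emph{state} is a vector $\bs=(m_1,m_2,i,j)$ of non-negative integers with $m_1+m_2\le n_1+n_2$. It describes $m_b$ vertices of capacity $b$, together with $i$ \emph{forced} and $j$ \emph{forbidden} half-edges that belong to no vertex.

A \emph{configuration} gives each vertex $v$ a number $k_v>b_v$ of half-edges and pairs all the half-edges. Its weight is $w^{\#\text{pairs}}/\prod_vk_v!$. It is \emph{feasible} if the pairs can be given values in $[0,1]$ that fill every capacity exactly, with value $1$ at forced half-edges and $0$ at forbidden ones. Let $M(\bs)$ be the total weight of the feasible configurations. We compare it with $\mathcal W(f_\bs)$, where
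\[
f_\bs=\tilde Z_1^{m_1}\tilde Z_2^{m_2}L^iS^j,\qquad \mathcal W(f)=\int_0^\infty\!\!\int_0^\infty f(a,\gamma,\lambda)\,e^{-B/2w}\,da\,d\lambda.
\]

\emph{A recursion.} Suppose $i>0$, and reveal the partner of a forced half-edge. The partner may be forced, and it may not be forbidden. If it belongs to a vertex of capacity $2$, that capacity becomes $1$. If it belongs to a vertex of capacity $1$, the $k\ge1$ other half-edges of that vertex become forbidden, with weight $1/k!$. These cases correspond to the identities
\[
\partial_aL=1,\qquad\partial_aS=0,\qquad\partial_a\tilde Z_2=\tilde Z_1,\qquad\partial_a\tilde Z_1=\sum_{k\ge1}S^k/k!.
\]
So if we expand $\partial_a(f_\bs/L)=\sum\beta_{\bs'}f_{\bs'}$ by these rules, then $M(\bs)=w\sum\beta_{\bs'}M(\bs')$. As $\partial_aB=2L$, integration by parts gives $\mathcal W(f_\bs)\ge w\sum\beta_{\bs'}\mathcal W(f_{\bs'})$, the boundary term being non-negative.

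If $j>0$, reveal the partner of a forbidden half-edge instead. A vertex that is left with exactly $b_v$ half-edges is replaced by $b_v$ forced ones. The same two relations then hold with $\partial_\lambda(f_\bs/S)$, because
\[
\partial_\lambda L=0,\qquad\partial_\lambda S=1,\qquad\partial_\lambda\tilde Z_b=\tilde Z_b+L^b/b!,\qquad\partial_\lambda B=2S.
\]
Each step decreases $(m_1+2m_2,\,i+j)$ in the lexicographic order.

\emph{A trivial bound.} Let $\phi_\bs(t)=\log f_\bs(0,t,0)-t^2/2w$. The functions $e_k$ are log-concave, so $\phi_\bs''\le-1/w$. The total weight of all configurations is $\E f_\bs(0,\zeta,0)$, where $\zeta$ is a centred normal variable of variance $w$. Therefore
\begin{equation}\label{eq:trivial}
M(\bs)\le\sqrt{\tfrac2{\pi w}}\int_0^\infty e^{\phi_\bs(t)}dt\le2\max_{t\ge0}e^{\phi_\bs(t)}.
\end{equation}

\emph{The comparison.} Every vertex and every forced or forbidden half-edge contributes a positive constant to $\phi'_\bs(\gamma)$, and a step removes at most two of these objects. So a step lowers $\phi'_\bs(\gamma)$ by at most a constant $C=C(\gamma)$. We claim that, uniformly in $\bs$,
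\begin{equation}\label{eq:compare}
M(\bs)=O(N^2)\,\mathcal W(f_\bs)\qquad\text{whenever }\phi'_\bs(\gamma)\ge-C.
\end{equation}
By the recursion and induction, it suffices to treat two cases.

If $-C\le\phi_\bs'(\gamma)\le0$, then $\max\phi_\bs\le\phi_\bs(\gamma)+C\gamma$. If $\phi'_\bs(\gamma)>0$ and $i=j=0$, then the maximizer of $\phi_\bs$ exceeds $\gamma$, and we apply Lemma \ref{lem:terminal} with $c=(m_1w,m_2w)$. The point it provides lies in a bounded set, since $\tilde Z_b\le e^{a+\gamma+\lambda}$, $B\ge a^2+\gamma^2+\lambda^2$ and $\Xi(0,g,0)\ge\Xi(0,1,0)\ge-O(1)$.

In both cases, \eqref{eq:trivial} gives a point $(a,\lambda)$ in a bounded set at which $M(\bs)=O(f_\bs e^{-B/2w})$. As $f_\bs$ increases in $a$ and $\lambda$, integrating over a square of side $1/N$ proves \eqref{eq:compare}.

\emph{Conclusion.} Write $n'=n_1+n_2$. Use $Z_b=\tilde Z_b+L^b/b!$ to expand $Z_1^{n_1}Z_2^{n_2}=\sum\beta_\bs f_\bs$ into $O(N^2)$ terms. In a perfect graph every degree is at least the capacity, and all edges at a vertex with equality have weight $1$. Hence
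\[
\pi(n_1,n_2)\le(1-p)^{\binom{n'}2}\sum\beta_\bs M(\bs)=e^{-n'^2w/2+O(1)}\sum\beta_\bs M(\bs).
\]
Note that $B=S^2+a^2+2a\gamma$ and $\max_S(n'S-S^2/2w)=n'^2w/2$. By \eqref{eq:compare}, the states with $\phi'_\bs(\gamma)>0$ contribute to the sum at most
\[
O(N^2)\,\mathcal W(Z_1^{n_1}Z_2^{n_2})\le e^{n'^2w/2+NV_c(\gamma)+o(N)}.
\]
For any other state the maximum in \eqref{eq:trivial} is attained at some $t\le\gamma$, so
\[
\beta_\bs M(\bs)\le2\max_{t\le\gamma}P_1(t)^{n_1}P_2(t)^{n_2}e^{n't-t^2/2w}\le e^{n'^2w/2+N\Psi_c(0,\gamma)+o(N)}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Let $(n_1,n_2)/N\to c$ and let $(a,\gamma)$ be stable. Then the deficiency is $o(N)$ with probability at least $e^{N\Psi_c(a,\gamma)-o(N)}$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho_1a+\rho_2a^2/2$, so that $c_1+c_2=S$ by \eqref{eq:stable}. Write $(\lambda_0,\lambda_*,\lambda_1)=(\lambda,\gamma,a)$. If $\gamma=0$, no half-edge below has the label $*$.

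\emph{A planted graph.} Independently for each vertex, of capacity $b$ say, choose $(k_0,k_*,k_1)$ with $k_1\le b\le k_1+k_*$ with probability $Z_b^{-1}\prod_i\lambda_i^{k_i}/k_i!$. Give the vertex $k_i$ half-edges with \emph{in-label} $i$. The \emph{out-label} of a half-edge is determined by the other half-edges at its vertex:
\begin{itemize}
\item it is $0$ if at least $b$ of them have in-label $1$;
\item it is $1$ if fewer than $b$ of them have a non-zero in-label;
\item it is $*$ otherwise.
\end{itemize}
A half-edge has \emph{kind} $(i,j)$ if its in-label is $i$ and its out-label is $j$. The kinds $(0,1)$ and $(1,0)$ do not occur. For any other kind, the expected number of half-edges is $N\lambda_i+o(N)$ times
\[
\sum_b\rho_b\frac{a^b}{b!},\qquad\sum_b\rho_b\Big(Y_b-\frac{a^b}{b!}\Big),\qquad\text{or}\qquad e^{-\gamma}(\rho_1+\rho_2L),
\]
for $j=0,*,1$ respectively. By \eqref{eq:stable} these three numbers are $\lambda_0,\lambda_*,\lambda_1$. So with high probability there are $\lambda_i\lambda_jN+o(N)$ half-edges of kind $(i,j)$.

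Pair kind $(i,j)$ with kind $(j,i)$ uniformly at random, as far as possible, and discard unpaired half-edges, loops and multiple edges. With high probability $o(N)$ half-edges are discarded, and the resulting graph $G$ has $BN/2+o(N)$ edges. It converges locally, with its labels, to a multi-type Galton--Watson tree.

\emph{The deficiency of $G$ is $o(N)$.} Give weight $1$ to every edge that carries a label $1$. Up to the discarded half-edges, this saturates the vertices with $k_1=b$ or $k_1+k_*=b$. Any other vertex retains capacity $b'=b-k_1\in\{1,2\}$ and has $\xi=k_*>b'$ edges of kind $(*,*)$. These edges form a configuration model in which $(\xi,b')$ has law proportional to $r_{b'}\gamma^\xi/\xi!$, for some $r_1,r_2\ge0$.

Apply Theorem \ref{thm:lel} to its double cover. Here $\bar g=g$, $g(0)=1$, $g(1)=0$, and $-g'(u)$ is proportional to $(r_1+r_2\gamma u)e^{-\gamma u}$. Let $u_0$ be the unique fixed point of $g$. If $u\ne u_0$ is a fixed point of $g\circ g$, then $-g'$ has mean $1$ between $u$ and $g(u)$. By Lemma \ref{lem:lc}, $(g\circ g)'(u)<1$.

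Thus $g(g(u))-u$ has negative derivative at each of its zeros other than $u_0$, and $0$ and $1$ are such zeros. It is therefore negative on $(0,u_0)$ and positive on $(u_0,1)$. By \eqref{eq:Fprime}, the minimum of $F$ is $F(0)=F(1)=\theta\,\E b'$. So this configuration model has deficiency $o(N)$ with high probability, and then so does $G$.

\emph{The graph almost determines its labels.} Start with the label $*$ everywhere, and repeatedly update all labels by the out-label rule, the out-label of a half-edge becoming the in-label of its partner. On the limit tree, induction shows that each computed label is either $*$ or correct. An out-label $1$ is found once the in-labels $0$ of the other half-edges at its vertex have been found. An out-label $0$ is found once the $b$ in-labels $1$ at its vertex have been found.

So a label $1$ waits for $\Po(\lambda)$ labels $0$, and each of these waits for $b$ labels $1$ with probability $\rho_ba^b/(b!\,\lambda)$. This branching process has mean $a(\rho_1+\rho_2a)\le1$ and can have no offspring, so it dies out almost surely. Hence for every $\eps>0$ there is a fixed number of rounds after which, with high probability, all but $\eps N$ of the computed labels in $G$ are correct.

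\emph{Counting.} Call an outcome \emph{good} if it has all the high probability properties above. Fix $G$, its labels, and the numbers of discarded half-edges of each in-label at each vertex. There are at most $\prod_{v,i}k_{v,i}!$ ways to assign half-edges to the edges of $G$. Let $h_{ij}$ count the retained half-edges of kind $(i,j)$. By Stirling's formula, each assignment is contained in the pairing with probability $e^{o(N)}\prod_{i,j}(\lambda_i\lambda_jN/e)^{-h_{ij}/2}$. The powers of the $\lambda_i$ cancel against those in the law of the $k_{v,i}$. So a good outcome with these data has probability at most
\[
e^{o(N)}(e/N)^{e(G)}Z_1^{-n_1}Z_2^{-n_2}.
\]
Given $G$, there are at most $e^{O(\eps\log(1/\eps))N}$ choices for the rest of the data in a good outcome. In the binomial model, $G$ has probability $N^{-e(G)}e^{-S^2N/2+o(N)}$. Since good outcomes have total probability $1-o(1)$, their graphs have binomial probability at least
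\[
\exp\Big(N\big[c_1\log Z_1+c_2\log Z_2-B/2-S^2/2-O(\eps\log(1/\eps))\big]\Big).
\]
The first four terms in the bracket add up to $\Psi_c(a,\gamma)$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
Part (i) follows from Lemma \ref{lem:upper} and the continuity of $V_c$.

Let $a(\gamma)$ be the maximizer of $\Psi_c(\cdot,\gamma)$. Then $V_c'=\partial_\gamma\Psi_c(a(\gamma),\gamma)$. If $\gamma>0$ and $a(\gamma)=0$, which happens for all large $\gamma$, then $V_c'(\gamma)>0$. If $\gamma>0$ and $a=a(\gamma)>0$, then the equation $\partial_a\Psi_c=0$ gives
\[
V_c'(\gamma)=\gamma(1-\Theta),\qquad\Theta=\frac1\gamma\int_0^\gamma\big(\rho_1+\rho_2(a+t)\big)e^{-t}dt.
\]
At a critical point $\gamma>0$ we thus have $\Theta=1$ and both equations in \eqref{eq:stable}. Lemma \ref{lem:lc} gives the inequality in \eqref{eq:stable}. So every positive critical point of $V_c$ yields a stable pair.

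Next, $a(0)=\sqrt{c_1+2c_2}$, and $\Theta\to a(0)$ as $\gamma\to0$. If $a(0)\le1$, then $(a(0),0)$ is stable. Otherwise $V_c$ decreases near $0$ and has a positive minimizer. In both cases a stable pair exists.

Let $(a,\gamma)$ be any stable pair. By Lemma \ref{lem:GE}, a graph of deficiency $o(N)$ becomes perfect after integer reductions of the capacities with total $o(N)$. There are $e^{o(N)}$ such reductions. So Lemma \ref{lem:lower} gives a sequence $(n_1',n_2')/N\to c$ with $\pi(n_1',n_2')\ge e^{NV_c(\gamma)-o(N)}$. By (i), $V_c(\gamma)=s(c)$. This proves (ii).

We have shown that every positive critical point of $V_c$ is a global minimizer. So there is no higher local maximum between two minimizers, and the minimizers form a compact interval. If this interval were not a point, $V_c$ would be analytic near its right endpoint and constant to the left of it, hence also to the right, which is impossible. So the minimizer and the stable pair are unique. They depend continuously on $c$, and the envelope theorem gives the rest of (iii).
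\end{proof}

\section{The probability of being strict}\label{sec:strict}

Let $D$ consist of $\delta_1N+o(N)$ vertices of capacity $1$ and $\delta_2N+o(N)$ vertices of capacity $2$, where $\alpha=\delta_1+\delta_2>0$. Let $A$ consist of $qN+o(N)$ vertices of capacity $2$. Each vertex of $A$ independently chooses a $p$-random subset of $D$ as its neighbourhood, conditioned on having size at least $3$. Let $\tau$ be the probability that the resulting graph $H$ is strict.

For $\vartheta>0$, let $\xi$ be $\Po(\vartheta)$ conditioned to be at least $3$, and put
\[
\varphi_\vartheta(v)=\E\big(2-\Bin(\xi,1-v)\big)^+,\qquad v(r)=\frac{\delta_1P_1(r)+\delta_2P_2(r)}{\alpha}.
\]
We say that $(\delta_1,\delta_2,q)$ \emph{satisfies} $\mathrm H(\vartheta)$ if
\begin{equation}\label{eq:hall}
\delta_1P_2(r)+2\delta_2P_3(r)\ge q\,\varphi_\vartheta(v(r))\qquad\text{for all }r\ge0.
\end{equation}
With $u=\alpha(1-v)$, summing over the values of $\xi$ gives
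\begin{equation}\label{eq:phi}
e_3(\alpha)\varphi_\alpha(v)=(2+u)e^{\alpha-u}+(1+\alpha)u-2-2\alpha-\alpha^2.
\end{equation}
Comparing the coefficients of $r^2$ in \eqref{eq:hall} shows that $\mathrm H(\alpha)$ implies
\begin{equation}\label{eq:local}
\alpha\delta_1q\le e_3(\alpha).
\end{equation}

\begin{lemma}\label{lem:strict}
\begin{enumerate}
\item If $\tau\ge e^{-o(N)}$, then $\mathrm H(\alpha)$ holds.
\item Suppose that $\mathrm H(\vartheta)$ holds. Given $D$, one can choose $|A|=qN+o(N)$ so that $\tau\ge e^{-qN\Delta-o(N)}$. Here $\Delta$ is the relative entropy of the law of $\xi$ with parameter $\vartheta$ with respect to its law with parameter $\alpha$. In particular $\Delta=O((\vartheta-\alpha)^2)$ for $\vartheta$ near $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $q>0$. Let $H_\vartheta$ be defined like $H$, but with edge probability $p\vartheta/\alpha$. The degrees in $D$ are asymptotically Poisson with mean $r_0=q\,\E\xi/\alpha$. Theorem \ref{thm:lel}, with $r=r_0u$, shows that in probability
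\[
\frac{\nu(H_\vartheta)}N\to2q+\min_{0\le r\le r_0}\big[\delta_1P_2(r)+2\delta_2P_3(r)-q\varphi_\vartheta(v(r))\big].
\]
The bracket vanishes at $0$. Its derivative is $(\delta_1+\delta_2r)e^{-r}(r-q\varphi_\vartheta'(v)/\alpha)$, which is non-negative for $r\ge r_0$ because $\varphi_\vartheta'\le\E\xi$. So the limit is $2q$ if and only if $\mathrm H(\vartheta)$ holds.

Changing the neighbourhood of one vertex of $A$ changes $\nu$ by at most $2$. If $\mathrm H(\alpha)$ fails, McDiarmid's inequality therefore gives $\tau\le e^{-\Omega(N)}$. This proves (i).

Assume $\mathrm H(\vartheta)$. With high probability, we can delete $o(N)$ vertices of $A$ from $H_\vartheta$ so that the rest can be saturated. Then $\sur\ge0$. As $\sur$ is submodular, the minimal non-empty sets $X$ with $\sur(X)=0$ are pairwise disjoint. Such a set has at most $2|X|$ neighbours and meets at least $3|X|$ edges, so it meets a cycle of length at most $2|X|$. With high probability only $o(N)$ vertices lie on cycles of any fixed length, so there are $o(N)$ such sets. Deleting one vertex from each makes the graph strict.

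The likelihood ratio of $H_\vartheta$ to $H$ is a product over $A$ of a function of the degree. By the law of large numbers it is $e^{qN\Delta+o(N)}$ with high probability under $H_\vartheta$. Hence, with probability at least $e^{-qN\Delta-o(N)}$, the graph $H$ becomes strict after $o(N)$ vertices of $A$ are deleted. There are $e^{o(N)}$ choices of deleted set, and (ii) follows.
\end{proof}

The next lemma is proved in Appendix \ref{app:perturb}.

\begin{lemma}\label{lem:perturb}
Suppose that $(\delta_1,\delta_2,q)$ satisfies $\mathrm H(\alpha)$ and $\delta_1+2\delta_2>2q$. There is a constant $C$ such that, for all small $\eps$, every vector in $\R_+^3$ within distance $\eps$ of $(\delta_1,\delta_2,q)$ satisfies $\mathrm H(\alpha+C\eps)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

\subsection{Types}

Let all capacities be $2$, and take the canonical partition. Consider the graph on $D\cup C$ formed by the edges that meet $D$. Since $b'\ge1$ on $D$ and $b'\ge0$ on $C$, its components are of five sorts: a single vertex of $D$; an edge inside $D$; and a vertex of $C$ with $2$, $1$ or $0$ pendant neighbours in $D$. Denote their numbers by $\delta_2,\eta,c_0,c_1,c_2$, and let $q=|A|$. The \emph{type} of the graph is $(\delta_2,\eta,c_0,c_1,c_2,q)$. For any vector with these coordinates define
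\[
\delta_1=2\eta+2c_0+c_1,\quad\alpha=\delta_1+\delta_2,\quad\size=\alpha+c_0+c_1+c_2+q,\quad\df=\delta_1+2\delta_2-2q.
\]
For a type, $\delta_b$ and $c_b$ count the vertices of residual capacity $b$ in $D$ and $C$. Also $\alpha=|D|$, $\size$ is the number of vertices, and $\df$ is the deficiency.

For an integer vector $\by$, let $\pr(\by)$ be the probability that $G(\size(\by),p)$ has type $\by$. The canonical partition is unique, and its defining conditions concern disjoint sets of pairs. Therefore
\begin{equation}\label{eq:factor}
\pr(\by)=W(\by)\cdot\pi(c_1,c_2)\cdot\tau(\by),
\end{equation}
where $\tau(\by)$ is the probability from Section \ref{sec:strict} and
\[
W(\by)=\frac{\size(\by)!}{2^{\eta+c_0}\prod_i\by_i!}\Big(\frac p{1-p}\Big)^{\eta+2c_0+c_1}(1-p)^{\binom\alpha2+\alpha(c_0+c_1+c_2)}\,\pr\big(\Bin(\alpha,p)\ge3\big)^q.
\]
Let $\ell(t)=t-t\log t$. For $y\in\R_+^6$ with $\size(y)=d$ and $\alpha>0$, put
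\[
R(y)=\sum_i\ell(y_i)-\ell(d)-(\eta+c_0)\log2+\frac{\alpha^2}2-\alpha d+q\log e_3(\alpha)+s(c_1,c_2).
\]
If $\by/N\to y$, then Stirling's formula gives $\frac1N\log W(\by)\to R(y)-s(c_1,c_2)$.

Fix $x\in(0,1)$. Let $\mathcal Y$ be the set of $y\in\R_+^6$ with $\size(y)=d$ and $\df(y)=2xd$ that satisfy $\mathrm H(\alpha)$. On $\mathcal Y$ we have $\alpha\ge xd$. This set is compact, and it contains the vector with $\delta_2=xd$, $c_2=(1-x)d$ and all other coordinates zero. Put $R^*=\max_{\mathcal Y}R$.

\subsection{A dominant type}

The following lemma is the reason why $\tau$ need not be computed when \eqref{eq:hall} fails.

\begin{lemma}\label{lem:dominant}
If $k/n\to x$, then $\pr(\mu=k)\le e^{NR^*+o(N)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mudef} it suffices to bound $\pr(\df(G)=j)$, where $j/n\to2x$. Passing to a subsequence, we may assume that this probability is at least $e^{-O(n)}$. Among integer vectors of all sizes, let $\by$ maximize
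\begin{equation}\label{eq:score}
\pr(\by)\exp\Big(-n^{-1/3}\alpha(\by)-n^{1/6}\big(|\size(\by)-n|+|\df(\by)-j|\big)\Big).
\end{equation}
There are polynomially many types of size $n$, so the maximum is at least $e^{-o(n)}\pr(\df(G)=j)$. Hence $\size(\by)=n+o(n)$, $\df(\by)=j+o(n)$ and $\pr(\by)\ge e^{-o(n)}\pr(\df(G)=j)$. In particular $|D|=\Omega(n)$.

We will show that $\tau=\tau(\by)\ge e^{-o(n)}$. Then every limit point of $\by/N$ lies in $\mathcal Y$ by Lemma \ref{lem:strict}(i), and the lemma follows from \eqref{eq:factor} and Proposition \ref{prop:perfect}(i). We may assume that $A$ is non-empty.

In a strict graph, call $U\subseteq D$ \emph{free} if $|U\cap T(X)|\le\sur(X)$ for all $X\subseteq A$. Equivalently, $A$ can still be saturated after the capacities in $U$ are lowered by one. Let $\cl(U)$ be the union of the sets $T(X)$ for which equality holds. Then $\emptyset$ is free and $\cl(\emptyset)=\emptyset$. If $U$ is free and $u\notin\cl(U)$, then $U\cup\{u\}$ is free. Call the graph \emph{fragile} if some free set with $|U|\le2$ has $|\cl(U)|\ge n^{2/3}$.

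Let $H^-$ be the random graph $H$ without the last vertex of $A$. Let $\tau^*$ be the probability that $H^-$ is strict and fragile. We claim that
\begin{equation}\label{eq:fragile}
\tau^*\le\tau\exp(-n^{1/3}/2).
\end{equation}
Obtain $\by^-$ from $\by$ by lowering $q$ by one. Then $W(\by^-)\ge W(\by)/\size(\by)$. So the graphs of type $\by^-$ whose bipartite part is fragile have total probability $\Omega(1/n)\,\pr(\by)\tau^*/\tau$.

Take such a graph $G^-$ and a set $U$ witnessing fragility. Form $G^+$ by attaching a new pendant vertex to each vertex of $U$. Since $U$ is free, the pendant edges can be added to an optimal fractional matching, so $\df(G^+)\le\df(G^-)$. Suppose that $|U\cap T(X)|=\sur(X)$, and extend $\sigma^X$ by the value $1$ on the new vertices. By \eqref{eq:sigmaX}, its value in $G^+$ is
\[
\df(G^-)-\sur(X)+|U\cap T(X)|=\df(G^-).
\]
So it is optimal, and $\df(G^+)=\df(G^-)$. By Lemma \ref{lem:GE}, the canonical set $D$ of $G^+$ lies in $D\setminus\cl(U)$ together with the new vertices.

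Thus the type of $G^+$ has $\alpha\le\alpha(\by)-n^{2/3}+2$, and its size and deficiency are within $2$ of those of $\by$. By the maximality of \eqref{eq:score}, each of these polynomially many types has probability at most $\pr(\by)\exp(-n^{1/3}+O(n^{1/6}))$. The map $G^-\mapsto G^+$ is injective and multiplies probabilities by $\Omega(n^{-2})$. This proves \eqref{eq:fragile}.

Let $\zeta$ be the conditional probability that $H$ is strict, given $H^-$. If $H^-$ is not strict, then $\zeta=0$. Suppose that $H^-$ is strict and not fragile. Expose three neighbours of the last vertex $v$, one at a time. With probability $1-O(n^{-1/3})$ they form a free set $U$ of $H^-$. In that case, for every $X\subseteq A\setminus\{v\}$,
\[
\sur(X\cup\{v\})\ge\sur(X)+|U\setminus T(X)|-2\ge1,
\]
so $H$ is strict. Hence $\zeta\ge1-O(n^{-1/3})$ in this case. Since $\E\zeta=\tau$, we obtain
\[
\E[\zeta\log(1/\zeta)]\le\tau^*+O(n^{-1/3})\tau=O(n^{-1/3})\tau.
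\]
By symmetry and Lemma \ref{lem:han}, $\log(1/\tau)=O(n^{2/3})$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $y\in\mathcal Y$. There is a constant $C$ such that, for every $y'\in\R_+^6$ of size $d$ that is close enough to $y$, there are integers $k$ with $k/n\to\df(y')/2d$ and
\[
\pr(\mu=k)\ge\exp\big(N(R(y')-C|y'-y|^2)-o(N)\big).
\]
\end{lemma}

\begin{proof}
We choose integer vectors $\by$ with $\by/N\to y'$. Take $c_1,c_2$ from Proposition \ref{prop:perfect}(ii), and obtain $\delta_2,\eta,c_0$ by rounding. This determines $D$ and its capacities. Then take $q$ from Lemma \ref{lem:strict}(ii), with $\vartheta$ given by Lemma \ref{lem:perturb}. By \eqref{eq:factor}, $\pr(\by)$ satisfies the stated bound.

The size of $\by$ is $n+o(n)$, and adding or deleting a vertex changes the deficiency by at most $2$. Couple $G(\size(\by),p)$ and $G(n,p)$ so that one is an induced subgraph of the other, and apply Lemma \ref{lem:mudef}.
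\end{proof}

\subsection{Solving the optimization problem}

\begin{lemma}\label{lem:solve}
The minimum of $J$ over the triples that are admissible for $(d,x)$ exists and equals $-R^*/d$.
\end{lemma}

\begin{proof}
Let $y\in\mathcal Y$ maximize $R$. By Lemmas \ref{lem:dominant} and \ref{lem:realize},
\begin{equation}\label{eq:almostmax}
R(y')\le R(y)+C|y'-y|^2
\end{equation}
for all nearby $y'\in\R_+^6$ with the same size and deficiency as $y$, whether or not they lie in $\mathcal Y$.

\emph{All coordinates of $y$ are positive.} Since $0<x<1$, there is a strictly positive vector $y^\circ$ with the same size and deficiency. Take $y'=(1-\eps)y+\eps y^\circ$. Each zero coordinate of $y$ contributes $y_i^\circ\eps\log(1/\eps)+O(\eps)$ to $R(y')-R(y)$. By Proposition \ref{prop:perfect}(iii), all other terms change by $O(\eps)$ unless $c_1=c_2=0$. In that case $s$ changes by $-(c_1^\circ/2+c_2^\circ)\eps\log(1/\eps)+O(\eps)$, which is outweighed by the contributions of $c_1$ and $c_2$. So a zero coordinate would contradict \eqref{eq:almostmax}.

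\emph{The Lagrange equations.} By \eqref{eq:almostmax} there are $\omega,z>0$ with
\begin{equation}\label{eq:lagrange}
\nabla R=-\log\omega\cdot\nabla\size+\log z\cdot\nabla\df.
\end{equation}
Let $(a,\gamma)$ be the stable pair for $(c_1,c_2)$. Put
\[
\log\chi=\alpha-d+q\,e_2(\alpha)/e_3(\alpha),\qquad t=\chi\omega/z,\qquad\bar a=a+t.
\]
Then \eqref{eq:lagrange} reads
\begin{equation}\label{eq:coords}
\delta_2=\frac tz,\quad\eta=\frac{t^2}2,\quad c_0=\frac{\omega t^2}2,\quad c_1=\omega tY_1,\quad c_2=\omega Y_2,\quad q=\omega z^2e_3(\alpha).
\end{equation}
Thus $\rho_1=\omega t$ and $\rho_2=\omega$, and \eqref{eq:stable} becomes
\begin{equation}\label{eq:stable2}
a=\omega e^{-\gamma}(\bar a+\gamma),\qquad\gamma=\omega\big(\bar aP_1(\gamma)+P_2(\gamma)\big),\qquad a\omega\bar a\le1.
\end{equation}
From \eqref{eq:coords} and the two equations in \eqref{eq:stable2} we get
\begin{equation}\label{eq:sums}
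\delta_1=t(\bar a+\gamma),\qquad c_0+c_1+c_2=\omega\bar a^2/2+\gamma.
\end{equation}
As $\size(y)=d$, it follows that
\[
\log\chi=\frac\omega2(z^2\alpha^2-\bar a^2)-\gamma,\qquad z\delta_1=a\chi e^\gamma,\qquad z\alpha=t+a\chi e^\gamma.
\]
So both $z\alpha$ and $\bar a$ are fixed points of the strictly convex function
\[
\psi(u)=t+a\exp\big(\omega(u^2-\bar a^2)/2\big).
\]
Now $\psi'(\bar a)=a\omega\bar a\le1$ by \eqref{eq:stable2}, and $\psi'(z\alpha)=\omega z^2\alpha\delta_1=\alpha\delta_1q/e_3(\alpha)\le1$ by \eqref{eq:local}. If a strictly convex function has two fixed points, its slope at the larger one exceeds $1$. Therefore
\[
\bar a=z\alpha,\qquad\chi=e^{-\gamma},\qquad\omega=z^2e^\gamma\delta_2.
\]
Substituting into \eqref{eq:stable2} and \eqref{eq:sums} gives
\[
\alpha=\delta_2K_1,\qquad\gamma=\delta_2K_*,\qquad d-\alpha-\gamma=\delta_2K_0,\qquad q=\delta_2z^4e^\gamma e_3(\alpha).
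\]
Hence $\delta_2=d/K$. Together with $\df(y)=\alpha+\delta_2-2q=2xd$, this is \eqref{eq:system}. By \eqref{eq:phi}, condition $\mathrm H(\alpha)$ is \eqref{eq:adm} multiplied by $\delta_2$. So $(\alpha,\gamma,z)$ is admissible.

\emph{The value.} By \eqref{eq:lagrange}, $y\cdot\nabla R=-d\log\omega+2xd\log z$. Direct differentiation gives
\[
R-y\cdot\nabla R=\sum_iy_i-\ell(d)+\frac{\alpha^2}2-\alpha d+\alpha\gamma-\frac{a^2}2-a\gamma.
\]
Also $\sum_iy_i=d-\delta_1+\eta=d-t(\bar a+\gamma)+t^2/2$. Adding up,
\[
R=d\log\frac d\omega-\alpha d+2xd\log z-\frac{(z^2-1)\alpha^2}2-(z-1)\alpha\gamma.
\]
Since $d/\omega=Kz^{-2}e^{-\gamma}$, this equals $-dJ(\alpha,\gamma,z)$.

\emph{The converse.} Given an admissible triple, put
\[
t=zd/K,\qquad\omega=z^2e^\gamma d/K,\qquad a=z\alpha-t=t(K_1-1),
\]
and define $y$ by \eqref{eq:coords}. The equations \eqref{eq:system} give the two equations in \eqref{eq:stable2}, and hence \eqref{eq:sums}. They also give $\delta_1+\delta_2=\alpha$, $\size(y)=d$ and $\df(y)=2xd$. By \eqref{eq:adm}, $y\in\mathcal Y$. Then \eqref{eq:local} gives $a\omega\bar a=\omega z^2\alpha\delta_1\le1$, so $(a,\gamma)$ is the stable pair for $(c_1,c_2)$. Finally $\chi=e^{-\gamma}$, so \eqref{eq:lagrange} holds. The computation of the value applies, and $-dJ=R(y)\le R^*$.
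\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We show that $\frac1n\log\pr(\mu=k)\to-I_d(x)$ whenever $k/n\to x\in[0,1]$. By compactness, this implies both the continuity of $I_d$ and the uniform convergence.

Let $0<x<1$. The upper bound follows from Lemmas \ref{lem:dominant} and \ref{lem:solve}. For the lower bound, let $y$ be a maximizer of $R$, which has positive coordinates. Apply Lemma \ref{lem:realize} to a nearby $y'$ with $\df(y')>2xd$, descend to $k$ by Lemma \ref{lem:step}, and let $y'\to y$.

Let $x=0$. By Lemma \ref{lem:step} and Proposition \ref{prop:perfect}(i),
\[
\pr(\mu=k)\le e^{o(n)}\pr(\mu=0)\le e^{o(n)}\pi(0,n)\le e^{Ns(0,d)+o(n)}.
\]
Conversely, Proposition \ref{prop:perfect}(ii) and Lemmas \ref{lem:mudef} and \ref{lem:step} show that $G(n-k-1,p)$ is Hamiltonian with probability at least $e^{Ns(0,d)-o(n)}$. The other $k+1$ vertices are isolated with probability $e^{-o(n)}$, and then $\mu=k+2$. Two more applications of Lemma \ref{lem:step} give the lower bound. The number $s(0,d)/d$ is the stated value of $-I_d(0)$.

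Let $x=1$. If $\mu=n-o(n)$, then a maximal matching has $o(n)$ edges, so some $n-o(n)$ vertices are independent. This has probability at most $e^{-dn/2+o(n)}$. The empty graph and Lemma \ref{lem:step} give the matching lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:lel}, applied to the double cover of $G$, gives $\df(G)/2n\to f(d)$ in probability. Changing the edges at one vertex changes $\df(G)$ by at most $4$. By McDiarmid's inequality and Lemma \ref{lem:mudef}, $\pr(|\mu/n-f(d)|>\eps)\le e^{-\Omega(n)}$ for every $\eps>0$. This proves (i).

For (ii), let $y\in\mathcal Y$ and $t=\alpha/d\ge x$. We have $q\le\alpha-xd$ and $s\le0$. Therefore
\[
-R(y)\ge\frac{\alpha^2}2+\alpha(d-\alpha-q)-O(d\log d)\ge d^2\Big(\frac{t^2}2+t(1+x-2t)^+\Big)-O(d\log d).
\]
The expression in brackets is concave on $[x,(1+x)/2]$ and increasing afterwards. Its values at the two endpoints are $x-x^2/2$ and $(1+x)^2/8$. This gives the lower bound on $I_d(x)$.

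If $xn$ given vertices are isolated, or $(1+x)n/2$ given vertices are independent, then $\mu\ge xn$. For $np\ge4$, Lemma \ref{lem:step} gives $\pr(\mu=k')\ge(n!/n^n)^2\pr(\mu=k)\ge e^{-2n}\pr(\mu=k)$ for all $k'\le k$. This gives the upper bound. The limit of $I_d/d$ is strictly concave on $(0,1/5)$, so $I_d$ is not convex for large $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

In this section an event is \emph{negligible} if its probability is $e^{-\omega(m)}$.

\subsection{Theorem \ref{thm:main2} for \texorpdfstring{$d\to0$}{d tending to 0}}

Let $Y$ be the largest number of edge disjoint paths with two edges in $G$. Deleting these paths leaves a matching, so $e(G)-2Y\le n-\mu(G)\le e(G)$. Since $\pr(Y\ge j)\le(nd^2)^j/j!$, the event $Y\ge\eps m$ is negligible for every $\eps>0$. The variable $e(G)$ is binomial with mean $(1+o(1))m$ and success probability $o(1)$, so it has the stated tails. This proves case (ii).

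\subsection{Theorem \ref{thm:main2} for \texorpdfstring{$d\to\infty$}{d tending to infinity}}

Here $d\le2\log n$. Let $X=X(G)$ be the number of vertices of degree at most one, so that $\E X=(1+o(1))m$ and $X\le2\mu(G)$. The following lemma is proved in Appendix \ref{app:laplace}.

\begin{lemma}\label{lem:laplace}
For every fixed $z>0$ we have $\frac1m\log\E z^X\to z-1$.
\end{lemma}

By the G\"artner--Ellis theorem, $X$ has the tails stated in Theorem \ref{thm:main2}. It remains to bound $\mu$ from above. Put
\[
\exc(G)=\max_{|S|\le n/4}\big(2|S|-|\Gamma(S)|\big).
\]
This is non-negative, and it does not increase when edges are added. The next lemma adapts P\'osa's rotations \cite{Posa} to path covers.

\begin{lemma}\label{lem:posa}
If $2\mu(G)>\exc(G)+2$, then $G$ has at least $n^2/32$ non-edges whose addition decreases $\mu$.
\end{lemma}

\begin{proof}
Let $F$ be a path cover with $k=\mu(G)\ge2$ paths, and let $v$ be an endpoint of one of them. A \emph{move} starts from an endpoint $u$ of a path $P$ that avoids $v$, and an edge $uw$ of $G$ outside the current cover. It adds $uw$ and deletes an edge $ww'$ of the cover, chosen as follows.

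If $w\in P$, then $ww'$ is the edge leading towards $u$. Otherwise $w$ is an inner vertex of another path, by the minimality of $k$. Then $ww'$ is an edge of that path, and it leads away from $v$ if that path contains $v$. In both cases we get a cover with $k$ paths in which $v$ is an endpoint and $w'$ is an endpoint of a path that avoids $v$. We call $w$ the \emph{pivot}.

Let $S$ be the set of endpoints of paths avoiding $v$, over all covers reachable from $F$. We claim that every $w\in\Gamma(S)$ is joined to $S$ by an edge of $F$. Suppose not. As $w\notin S$, the cover edges at $w$ can change only when $w$ is the pivot. The first such move would delete an edge of $F$ from $w$ to $S$. So $w$ is never a pivot, and its cover edges are always those of $F$. But $w$ has a neighbour $u\in S$, and a move with pivot $w$ is available when $u$ is an endpoint of a path avoiding $v$. This is a contradiction.

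Hence $|\Gamma(S)|\le\sum_{u\in S}\deg_F(u)\le2|S|-(2k-2)$, and so $|S|>n/4$. For every $u\in S$, adding $uv$ decreases $\mu$. Each $u\in S$ can in turn play the role of $v$, which gives at least $(n/4)^2/2$ pairs.
\end{proof}

\begin{lemma}\label{lem:exc}
For every $\eps>0$, the event $\exc(G)>X+3\eps m$ is negligible.
\end{lemma}

\begin{proof}
Let $S$ be a minimal set attaining $\exc(G)$, and put $T=\Gamma(S)$, $s=|S|$, $t=|T|$ and $r=e(S)+e(S,T)-t$. Then $t\le2s$. The degrees in $S$ sum to at most $t+2r$, so
\[
\exc(G)=2s-t\le\sum_{u\in S}(2-\deg u)+2r\le X+X_0+2r,
\]
where $X_0$ counts the isolated vertices. With $j=\lceil\eps m\rceil$ we have $\pr(X_0\ge j)\le\binom nje^{-pj(n-j)}\le O(1/d)^j$, which is negligible. So it suffices to show that $r\ge\eps m$ is negligible.

Call a vertex of $T$ \emph{private} if it has exactly one neighbour in $S$. By minimality, a vertex of $S$ has at most two private neighbours, and at most one if it has no neighbour in $S$. At most $e(S,T)-t$ vertices of $T$ are not private. Hence $t\le s+2r$.

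Choose $S$, then $T$, then one edge from each vertex of $T$ to $S$, and then $r$ further edges. The probability that there is a set with given $s,t,r$ is at most
\begin{equation}\label{eq:union}
\binom ns\frac{(sd)^t}{t!}\cdot\frac{(3s^2p)^r}{r!}\cdot e^{-ds+3s^2p}.
\end{equation}
If $s>d^2m$, we do not specify the further edges, and we use $\sum_{t\le2s}(sd)^t/t!\le d^{2s}e^s$. With $u=s/n\in[d^3e^{-d},1/4]$, this gives the bound $(e^2d^2e^{-d+3du}/u)^s$. The base is log-convex in $u$ and is $o(1)$ at both endpoints. So these values of $s$ are negligible in total.

If $s\le d^2m$, then $3s^2p\le s$ and $3d^2s^2p=o(m)$. The sum of \eqref{eq:union} over $t\le s+2r$ is at most
\[
\frac{(e^2m)^s}{s!}\cdot\frac{(3d^2s^2p)^r}{r!}.
\]
Summing over $s$ and over $r\ge\eps m$ gives $e^{e^2m}\cdot o(1)^{\eps m}$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}(i)]
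Let $G_0\sim G(n,p_0)$ with $np_0=d-d^{-1/6}$. The parameter $m$ of $G_0$ is $(1+o(1))m$. We can obtain $G$ from $G_0$ by adding a Poisson number, with mean $\Omega(nd^{-1/6})$, of independent uniformly random pairs.

Taking one endpoint from each path of a smallest cover gives an independent set. So
\[
\pr\big(\mu(G_0)>nd^{-1/3}\big)\le2^ne^{-\Omega(nd^{1/3})},
\]
which is negligible. By Lemma \ref{lem:posa}, as long as $2\mu>\exc(G_0)+2$, each added pair decreases $\mu$ with probability at least $1/16$. By Chernoff's inequality, $2\mu(G)\le\exc(G_0)+2$ outside a negligible event. Applying Lemma \ref{lem:exc} to $G_0$, we find that for every $\eps>0$, outside a negligible event,
\[
X(G)\le2\mu(G)\le X(G_0)+4\eps m.
\]
Both $X(G)$ and $X(G_0)$ have the stated tails, and the rate function is continuous. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main1} covers every value of $\mu$. For $d\to\infty$, Theorem \ref{thm:main2} covers only deviations of the order of the mean, which are caused by vertices of degree one. We have not determined the rate for $m\ll k\ll n$. There we expect isolated vertices to take over, as in Corollary \ref{cor}(ii).

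Our proof does not decide when the minimizing triple in Theorem \ref{thm:main1} is unique. It would be interesting to find the values of $d$ for which $I_d$ is convex, and to know whether \eqref{eq:adm} can be replaced by its local form \eqref{eq:local} without changing the minimum.

\appendix

\section{Proof of Lemma \ref{lem:terminal}}\label{app:terminal}

Put $r_b=c_be^\lambda/\tilde Z_b$. We have
\[
\tilde Z_1=e^\lambda\big((1+a)e^\gamma-1\big)-L,\qquad\tilde Z_2=e^\lambda\big((1+a+a^2/2)e^\gamma-1-L\big)-L^2/2.
\]
Differentiation gives
\begin{align}
(\partial_\gamma-\partial_\lambda)\Xi&=(1-e^{-\lambda})(r_1+r_2L)-a,\label{eq:A1}\\
(\partial_\gamma-\partial_a)\Xi&=e^\gamma a(r_1+r_2a/2)-\lambda,\label{eq:A2}\\
(\partial_a+\partial_\lambda-\partial_\gamma)\Xi&=\int_0^\gamma\big(r_1+r_2(a+t)\big)e^{\gamma-t}dt-\gamma.\label{eq:A3}
\end{align}
By \eqref{eq:A3} and Lemma \ref{lem:lc}, at every point with $\gamma>0$ where $\nabla\Xi=0$ we have
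\begin{equation}\label{eq:A4}
e^\gamma(r_1+r_2a)(r_1+r_2L)<1.
\end{equation}

By \eqref{eq:A1} and \eqref{eq:A2}, the gradient vanishes at $(0,g,0)$. The same identities give, up to terms of third order,
\[
\Xi(a,g-a-\lambda,\lambda)-\Xi(0,g,0)=a\lambda-\tfrac12e^gr_1a^2-\tfrac12(r_1+r_2g)\lambda^2.
\]
By \eqref{eq:A4}, this is positive along the ray $a=(r_1+r_2g)\lambda$ for small $\lambda>0$.

Let $\mathcal K$ be the connected component of $(0,g,0)$ in $\{\Xi\ge\Xi(0,g,0)\}\subseteq\R_+^3$. It is compact, and the maximum of $\Xi$ on $\mathcal K$ exceeds $\Xi(0,g,0)$. So a maximizer $(a,\gamma,\lambda)$ is a local maximum of $\Xi$ on $\R_+^3$, and $(a,\lambda)\ne(0,0)$ by the choice of $g$.

Suppose that $\gamma>0$. Then $\partial_\gamma\Xi=0$ and $\partial_a\Xi,\partial_\lambda\Xi\le0$. So \eqref{eq:A1} and \eqref{eq:A2} are non-negative, which shows that $a=0$ if and only if $\lambda=0$. Hence both are positive, and $\nabla\Xi=0$. Now \eqref{eq:A1} and \eqref{eq:A2} give
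\[
1=\frac{1-e^{-\lambda}}\lambda\,e^\gamma(r_1+r_2a/2)(r_1+r_2L),
\]
contradicting \eqref{eq:A4}. Therefore $\mathcal K$ meets the plane $\gamma=0$. Being connected, it contains a point with each value of $\gamma$ in $[0,g]$. \qed

\section{Proof of Lemma \ref{lem:perturb}}\label{app:perturb}

Write $U(r)=\delta_1P_2(r)+2\delta_2P_3(r)$. All estimates below are uniform for parameters near $(\delta_1,\delta_2,q)$ and for $\vartheta$ near $\alpha$. Since $\delta_1+2\delta_2>2q$ and $\varphi_\vartheta\le2$, there is $r_1$ such that \eqref{eq:hall} holds for all $r\ge r_1$. So let $r\le r_1$. Then $v$ is bounded away from $1$.

Let $\varphi^{(k)}(v)=\E(2-\Bin(k,1-v))^+$. This is decreasing in $k$. Also $\varphi^{(3)}(v)=3v^2-v^3$ and $\varphi^{(3)}-\varphi^{(4)}\ge(1-v)v^2$. Since $\vartheta\,\partial_\vartheta\varphi_\vartheta=\operatorname{Cov}(\xi,\varphi^{(\xi)})$, we obtain
\begin{equation}\label{eq:B1}
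\varphi_\vartheta(v)=\Theta(v^2),\qquad0\le\partial_v\varphi_\vartheta(v)=O(v),\qquad\partial_\vartheta\varphi_\vartheta(v)\le-\Omega(v^2).
\end{equation}
Moreover $v=O(\delta_1r+\delta_2r^2)$ and $U=\Omega(\delta_1r^2+\delta_2r^3)$, so $v^2=O((\delta_1+r)U)$. Thus \eqref{eq:hall} holds whenever $q(\delta_1+r)$ is smaller than a suitable positive constant. This settles the case $q=0$. If $\delta_1=0$, it settles all $r$ below some constant $r_2>0$.

In the remaining cases, a perturbation of size $\eps$ changes each of $q$, $U(r)$ and $v(r)$ by a factor $1+O(\eps)$. For $\delta_1>0$ this holds because $P_3\le P_2\le P_1$. For $\delta_1=0$ it holds because $U$ and $v$ are bounded below on $[r_2,r_1]$. By \eqref{eq:B1}, the ratio $q\varphi_\alpha(v)/U$ is then at most $1+O(\eps)$ after the perturbation. Again by \eqref{eq:B1}, raising $\vartheta$ from $\alpha$ to $\alpha+C\eps$ multiplies this ratio by $1-\Omega(C\eps)$. So a large enough $C$ works. \qed

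\section{Proof of Lemma \ref{lem:laplace}}\label{app:laplace}

The functions $z^{\mathbf 1\{\deg v\le1\}}$ are all monotone in the same direction. By Harris's inequality,
\[
\E z^X\ge\big(1+(z-1)\E X/n\big)^n=e^{(z-1+o(1))m}.
\]

For the upper bound with $z>1$, expand $\E z^X=\sum_j(z-1)^j\E\binom Xj$. If $j\le n/d^2$, then
\[
\E\binom Xj\le\binom nj\pr\big(\Bin(n-j,p)\le1\big)^j\le\frac{((1+o(1))m)^j}{j!}.
\]
If $j>n/d^2$, note that a set of $j$ vertices meets at least $j(n-1)/2$ pairs. At most $j$ of these are edges if all its degrees are at most one. So $\E\binom Xj\le(ed^2)^je^{-dj/3}$, and these terms sum to $o(1)$.

For $z<1$ we differentiate the Laplace transform, as in the proof of Janson's inequality \cite{Jan}. Let $\theta\ge0$ be bounded. Fix a vertex $v$ and put $X'=X(G-v)$. If $\deg v=1$, then $X\le X'+1$. Hence
\[
\E[Xe^{-\theta X}]\ge n\,\pr(\deg v=1)\,e^{-\theta}\,\E e^{-\theta X'}=(1+o(1))me^{-\theta}\,\E e^{-\theta X'}.
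\]
Given $G-v$, the difference $X'-X$ is at most a $\Bin(X',p)$ variable. With $\theta'=p(e^\theta-1)\le\theta$, we get
\[
\E e^{-\theta X}\le\E e^{-(\theta-\theta')X'}\le e^{\theta'\E X'}\,\E e^{-\theta X'}=(1+o(1))\E e^{-\theta X'}.
\]
The second inequality uses the convexity of $\theta\mapsto\log\E e^{-\theta X'}$, and the last step uses $pm=o(1)$. Therefore $-\frac{d}{d\theta}\log\E e^{-\theta X}\ge(1-o(1))me^{-\theta}$. Integrating from $0$ to $\log(1/z)$ completes the proof. \qed

\end{document}
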